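# Double or nothing: a short proof of the kernel for Disjoint Enough Directed Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes and Sau proved that Disjoint Enough Directed Paths has a kernel with at most $d\,2^{k-s}\binom ks+2k$ vertices. We give a self-contained one-page proof that uses only shortest paths. It removes the factor $\binom ks$ from the size bound and a factor $n$ from the time bound. In a separate supplement we obtain a kernel with $O(k^4d)$ vertices, which answers their question of whether a polynomial kernel exists.

## 1. The problem and the results

An instance $(D,R,k,d,s)$ of **Disjoint Enough Directed Paths** (DEDP) consists of a digraph $D$ with $n$ vertices and $m$ arcs, a list $R$ of $k$ *requests* $(a_1,b_1),\dots,(a_k,b_k)$, and integers $d,s\ge 0$. The vertices $a_i,b_i$ are the *terminals*, and they need not be distinct. All paths and walks are directed.

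A *routing* is a list $P_1,\dots,P_k$ in which $P_i$ is an $a_i$–$b_i$ path. A vertex is *good* for a routing if it lies on at most $s$ of its paths. A *solution* is a routing with at least $d$ good vertices. Two instances are *equivalent* if both have a solution or neither does.

As in [1], we assume that $d\ge1$, that $s<k$, and that each $b_i$ is reachable from $a_i$. In the excluded cases, either any routing is a solution, or there is trivially no solution and we may delete all non-terminals.

The main theorem of Lopes and Sau is the following.

**Theorem A** ([1, Section 4.2]). *In time $O(kn^2(n+m))$ one can compute either a solution or an equivalent instance $(D',R,k,d,s)$ with $|V(D')|\le d\,2^{k-s}\binom ks+2k$.*

To my knowledge, this is the best previous bound and theirs is the only previous proof. Section 2 gives a simpler proof of a stronger statement.

**Theorem 1.** *In time $O(kn(n+m))$ one can compute either a solution or an equivalent instance $(D',R,k,d,s)$ with $|V(D')|< d\,2^{k-s}+2k$.*

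Section 3 compares the two proofs and gives credit for the ideas used. Section 4 is the supplement on polynomial kernels. It is not needed for Theorem 1 or Theorem A.

## 2. The proof

A vertex *blocks* a pair $(a,b)$ if it lies on every $a$–$b$ path. In particular, $a$ and $b$ block $(a,b)$. A vertex is *free* if it blocks at most $s$ of the $k$ requests. Let $F$ be the set of free vertices. Only free vertices can be good.

The weight of a path is the sum of the weights of its vertices.

**Lemma 2.** *Let $b$ be reachable from $a$, and let $w:V(D)\to\mathbb Z_{\ge0}$ vanish on the vertices that block $(a,b)$. Then a lightest $a$–$b$ path carries at most half of the total weight.*

*Proof.* For $v$ reachable from $a$, let $\delta(v)$ be the least weight of an $a$–$v$ path. Thus $\delta(a)=0$. For $j=1,\dots,\delta(b)$, put
$$L_j=\{v:\ \delta(v)-w(v)<j\le\delta(v)\}.$$
Every $a$–$b$ path has an arc $uv$ with $\delta(u)<j\le\delta(v)$. Then $v\in L_j$, because $\delta(v)\le\delta(u)+w(v)$. So $L_j$ meets every $a$–$b$ path. Its vertices have positive weight, so none of them blocks $(a,b)$, and hence $|L_j|\ge2$. Each vertex $v$ lies in at most $w(v)$ of the sets $L_j$. Therefore $2\delta(b)\le\sum_j|L_j|\le\sum_v w(v)$. ∎

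**Lemma 3.** *Some routing has at least $|F|/2^{k-s}$ good vertices.*

*Proof.* Each free vertex receives one coin and selects exactly $k-s$ requests that it does not block.

Play rounds $i=1,\dots,k$. In round $i$, every vertex that selected request $i$ stakes all its coins, and the other vertices stake nothing. Let $P_i$ be a lightest $a_i$–$b_i$ path, with the stakes as weights. Stakes on $P_i$ are lost, and all other stakes are doubled. By Lemma 2, at most half of the total stake is lost, so the total number of coins does not decrease.

At the end there are therefore at least $|F|$ coins. A vertex that still has coins has won all its $k-s$ bets, so it has exactly $2^{k-s}$ coins. Hence there are at least $|F|/2^{k-s}$ such vertices. Each is missed by $k-s$ of the paths, so it is good. ∎

Let $K$ consist of the free vertices and the terminals. Let $D'$ be the digraph on $K$ with an arc $uv$, for $u\neq v$, whenever $D$ has a $u$–$v$ path with no internal vertex in $K$.

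**Lemma 4.** *The instances $(D,R,k,d,s)$ and $(D',R,k,d,s)$ are equivalent.*

*Proof.* Given a solution in $D$, drop the vertices outside $K$ from each path. This gives a routing in $D'$. The good vertices are free, so they lie in $K$, and they remain good.

Given a solution in $D'$, expand each arc into a path of $D$ with no internal vertex in $K$. Then shorten each resulting walk to a path. No path gains a vertex of $K$, so the good vertices remain good. ∎

*Proof of Theorem 1.* Compute $F$ with $kn$ graph searches, one for each request and each deleted vertex.

If $|F|\ge d\,2^{k-s}$, output the routing of Lemma 3, which is a solution. This takes $k$ runs of Dijkstra's algorithm, each in time $O(n^2+m)$. All weights are at most $2^{k-s}\le n$.

Otherwise output $(D',R,k,d,s)$. It is equivalent to the input by Lemma 4, and $|V(D')|\le |F|+2k<d\,2^{k-s}+2k$. Building $D'$ takes one graph search from each vertex of $K$.

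In both cases the total time is $O(kn(n+m))$. ∎

Since $\binom ks\ge1$, this proves Theorem A in full.

## 3. Comparison and credit

The proof in [1] works with a sequence of shrinking instances. At each step it does three things:

1. It uses an averaging argument to select a request with few blocking vertices, and bypasses those vertices.
2. It applies Menger's theorem in an auxiliary digraph to find a path through at most half of the remaining non-terminals.
3. It bypasses that path and passes to the smaller instance.

An induction maintains a product formula for the number of surviving vertices, together with the condition that every surviving non-terminal is free. At the end, all the bypasses are undone to recover the paths.

Lemma 3 replaces this process by one invariant: the number of coins never decreases. The requests are handled in any order, and every path is found in the input digraph. No selection of requests, intermediate instances, product formula or appeal to Menger's theorem is needed.

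The same change explains the better bound. In [1], all the certified good vertices are avoided by the same $k-s$ paths, and selecting these costs the factor $\binom ks$. Here each vertex chooses its own $k-s$ requests.

Two ideas are retained from [1]: the reduction in Lemma 4, and the observation that a path needs only half of the non-blocking vertices. The sets $L_j$ are the classical distance layers used to pack cuts, as in Robacker [2]. The coins are a potential function in the style of Erdős and Selfridge [3].

## 4. Supplement: a polynomial kernel

Lopes and Sau ask whether DEDP has a kernel of size polynomial in $k$, $d$ and $s$. They leave this open even for $s=0$ [1, Section 5]. A different argument answers the question.

**Theorem 5.** *In polynomial time one can compute either a solution or an equivalent instance $(D',R,k,d,s)$ with*
$$|V(D')|<3^{12}k(4k+1)^3d+d+2k=O(k^4d).$$

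The constant is not optimized, and Theorem 1 is better when $k-s$ is small. We use a standard consequence of Menger's theorem; see [5] for a stronger form.

**Lemma 6.** *If $b$ is reachable from $a$, one can find in polynomial time two $a$–$b$ paths, possibly equal, all of whose common vertices block $(a,b)$.*

*Proof.* Menger's theorem [4] says that, for vertex sets $A$ and $B$, the largest number of vertex-disjoint $A$–$B$ paths equals the least number of vertices meeting all $A$–$B$ paths. The paths can be found by a maximum-flow computation.

Replace every vertex that blocks $(a,b)$ by two copies, each inheriting all its arcs. Now no single vertex meets all paths from the copies of $a$ to the copies of $b$. So there are two vertex-disjoint such paths. Identify the copies again, and shorten the two resulting walks to paths. ∎

*Proof of Theorem 5.* Put $N=3^{12}d$. By Lemma 4, it suffices to find a solution when $|F|\ge k(4k+1)^3N+d$.

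Let $P_i,Q_i$ be the paths given by Lemma 6 for request $i$. Call these $2k$ paths *basic*. If at least $d$ vertices lie on none of $P_1,\dots,P_k$, these paths form a solution. Otherwise one of them, which we call $J_0$, contains at least $(4k+1)^3N$ free vertices.

**Step 1: four hubs.** For $j=0,1,2$ in turn, mark the first and the last vertex at which each basic path visits $J_j$, if it does. Deleting these at most $4k$ vertices splits $J_j$ into at most $4k+1$ subpaths. Let $J_{j+1}$ be one with the most free vertices.

If $J_j$ has at least $(4k+1)M$ free vertices for an integer $M$, then more than $(4k+1)(M-1)$ survive the deletion, so $J_{j+1}$ has at least $M$. Hence $J:=J_3$ has at least $N$ free vertices.

The *hubs* are the vertices of $J_0$ immediately before and after $J_1$, and those immediately before and after $J_2$. They exist because $J_0$ is basic, so its ends were marked. There are at most four hubs, and none lies in $J$.

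**Claim.** *Let $P$ be a basic $a$–$b$ path that meets $J$. Then there are hubs $h,h'$ and three walks:*

- *an $a$–$h$ walk that misses $J$;*
- *an $h$–$h'$ walk whose vertices in $J$ all lie on $P$;*
- *an $h'$–$b$ walk that misses $J$.*

*Proof of the claim.* For $j=0,1,2$, let $p_j$ be the first vertex of $P$ in $J_j$. It was marked, so $p_j\in J_j\setminus J_{j+1}$. On $P$, it precedes every vertex of $P\cap J$.

Two of these vertices, say $p_i$ and $p_j$ with $i<j$, lie on the same side of $J$ along $J_0$. The segment of $J_0$ between them misses $J$. It contains a hub $h$, because $p_j\in J_j$, $p_i\notin J_j$ and $j\in\{1,2\}$. Write this segment as $J_0[p,q]$, where $\{p,q\}=\{p_i,p_j\}$.

The same argument with last vertices gives a segment $J_0[q',p']$ that misses $J$ and contains a hub $h'$. Its ends $q'$ and $p'$ lie on $P$ after every vertex of $P\cap J$. The required walks are the concatenations
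$$P[a,p]\,J_0[p,h],\qquad J_0[h,q]\,P[q,q']\,J_0[q',h'],\qquad J_0[h',p']\,P[p',b].$$
This proves the claim.

**Step 2: choosing the good vertices.** Start with $X=F\cap V(J)$. Consider in turn each of the at most 12 ordered pairs $(h,h')$ of distinct hubs with $h'$ reachable from $h$, and take the two paths given by Lemma 6. Each vertex of $X$ is missed by the first path, or is missed by the second, or blocks $(h,h')$. Replace $X$ by the largest of these three classes.

At the end, $|X|\ge N/3^{12}=d$, and all hubs $h,h'$ satisfy:

> (∗) If an $h$–$h'$ walk misses some vertex of $X$, then some $h$–$h'$ path misses all of $X$.

For $h=h'$, the one-vertex path shows this.

**Step 3: routing.** Fix $x\in X$, and consider a request $(a_i,b_i)$ that $x$ does not block. One of $P_i,Q_i$ misses $x$; call it $P$. If $P$ misses $J$, it misses $X$. Otherwise apply the claim to $P$. The middle walk misses $x$, so by (∗) it can be replaced by a path that misses $X$. The two outer walks already miss $X$. In either case, $D-X$ contains an $a_i$–$b_i$ path.

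Route all these requests in $D-X$. Since $x$ is free, at most $s$ requests remain, and we route them arbitrarily. Every vertex of $X$ is good, so this routing is a solution. All steps take polynomial time. ∎
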